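\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\gt}{\mathfrak}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bO}{\mathbf O}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
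\newcommand{\esi}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Complexity and growth of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein's theorem on the support of the Plancherel measure applies to homogeneous spaces of
polynomial growth. We determine which homogeneous spaces $X=G/H$ of connected linear algebraic groups
over a local field of characteristic zero have this property. Neither $G$ nor $H$ is assumed
reductive. If distance is measured by matrix norms, then the growth is polynomial if and only if a
minimal parabolic subgroup of a Levi factor of $G$ has an open orbit in $X$, and the degree is then
the rank of $X$. For the word length, we obtain a similar criterion, which extends the
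Guivarc'h--Jenkins theorem for algebraic groups to their homogeneous spaces. In all other cases the
growth is exponential. For a real reductive group, we also treat arbitrary closed subgroups and reduce
the problem to discrete ones.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
This article is concerned with the large-scale geometry of homogeneous spaces. The ground field $F$ is
a local field of characteristic zero. Algebraic groups are linear, and all groups, subgroups and
morphisms are defined over $F$. Algebraic groups are denoted by bold letters, their groups of
$F$-points by italic letters, and their Lie algebras by gothic letters, e.g., $G=\bG(F)$ and
$\gt g=\Lie G$.

Let $\bG$ be a connected group, $\bH\subset\bG$ a subgroup, $\bX=\bG/\bH$, and $X=G/H=Gx_0$. Fix a
compact neighbourhood $B$ of $1\in G$ and regard the sets $Bx$, $x\in X$, as unit balls. The
{\it growth\/} of $X$ is the number of unit balls needed to cover a ball of radius $R$. There are two
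standard notions of radius. We write $\alpha_X(R)$ for the growth function associated with the
logarithm of a matrix norm on $G$. If $G$ is compactly generated, then $\beta_X(R)$ is the one
associated with the word length. For a reductive group, both functions describe the coarse geometry of
$K\backslash G/H$, where $K$ is a maximal compact subgroup.

This notion of growth is due to Bernstein~\cite{be88}. He proved that if $X$ has polynomial growth,
then the Plancherel measure of $L^2(X)$ is supported on $X$-tempered representations. This raises the
problem of describing the homogeneous spaces of polynomial growth. The following is known.

\textbullet\ \ A connected Lie group has polynomial growth if and only if all eigenvalues in its
adjoint representation have modulus $1$ (Guivarc'h~\cite{gu73}, Jenkins~\cite{je73}). This is the case
$H=\{1\}$.

\textbullet\ \ Real reductive symmetric spaces and arithmetic quotients are among the examples
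in~\cite{be88}. More generally, if $\bG$ is reductive and a minimal parabolic subgroup has an open
orbit in $\bX$, then polynomial growth comes from the polar decomposition. See \cite{bo07} for
$p$-adic symmetric spaces, \cite{sv17} for split $p$-adic groups, \cite{kkss} for $F=\BR$, and
\cite{kk} for any $F$.

\textbullet\ \ For discrete subgroups of semisimple Lie groups without compact factors,
Stuck~\cite{st92} showed that subexponential growth of the quotient implies Zariski density and, in
the presence of property (T), finite covolume.

To the best of our knowledge, no necessary and sufficient condition was available for a general
$\bH$, even if $\bG$ is reductive. We give one for all pairs $(\bG,\bH)$. Let $\bP$ be a minimal
parabolic subgroup of a {\bf Levi factor} of $\bG$. The {\it complexity\/} $c=c_\bG(\bX)$ is the
minimal codimension of $\bP$-orbits in $\bX$, and the {\it rank\/} $r=r_\bG(\bX)$ is the rank of the
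group of weights of $\bP$-semi-invariants in $F(\bX)$.

In Sections~\ref{sect:zero} and~\ref{sect:sep}, we determine $\alpha_X$ (Theorem~\ref{thm:alpha}).

{\bf --} \ {\em If $c=0$, then $\alpha_X(R)\asymp R^r$. If $c>0$, then $\alpha_X$ is exponential.}

\noindent
The new points are the exponential lower bound and the passage to non-reductive groups. In the latter
case, the Levi factor need not be transitive on $X$, yet it governs the growth completely. As an
application, we decide when the number of orbits of a $p$-adic linear group modulo $p^n$ is polynomial
in $n$ (Corollary~\ref{cl:orbits}).

In Section~\ref{sect:word}, the word length is considered. Let $\bE$ be the smallest normal subgroup of
$\bG$ containing all split tori, $\bJ=\bE\bH^o$, and $\bY=\bJ x_0\subset\bX$. We prove the following
(Theorem~\ref{thm:beta}).

{\bf --} \ {\em The function $\beta_X$ is polynomial if $c_\bJ(\bY)=0$, and exponential otherwise.}

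\noindent
In particular, intermediate growth does not occur for algebraic homogeneous spaces.

In Section~\ref{sect:closed}, $G$ is real reductive and $\Gamma\subset G$ is an arbitrary closed
subgroup. We show that $G/\Gamma$ has polynomial growth if and only if three explicit conditions hold
and a certain quotient of a reductive Lie group by a discrete subgroup has polynomial growth
(Theorem~\ref{thm:closed}). The answer is completely explicit if $\Gamma$ has finitely many
components, or if that reductive group has no factors $\gt{so}(n,1)$ and $\gt{su}(n,1)$. We do not
classify the discrete subgroups that arise in the presence of such factors.

Standard facts on algebraic groups over local fields can be found in~\cite{bo91,pr94}.

\section{Generalities on growth and complexity}
\label{sect:general}

\noindent
The letter $C$ denotes a positive constant and $\Omega$ a compact subset of the group at hand. Both may
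change from line to line, but they never depend on $R$. We always assume that $R\ge1$. The identity
component of $\bH$ is $\bH^o$. The following facts are used without further comment.
\begin{itemize}
\item If $\bG$ is connected, then every non-empty open subset of $G$ is Zariski dense in $\bG$.
\item The $F$-points of a homogeneous $\bG$-variety form finitely many $G$-orbits, and these are open.
Hence a surjective homomorphism $\bG\to\bG'$ induces an open map $G\to G'$ whose image has finite index.
\item If $\bL$ is reductive and $\bA$ is a maximal split torus of $\bL$, then $L=\Omega A\Omega$. In
particular, $L/A$ is compact if $\bA$ is central.
\end{itemize}

\subsection{Growth functions}
Let $G$ be a locally compact group, $\Gamma$ a closed subgroup, and $X=G/\Gamma=Gx_0$. For a compact
neighbourhood $B$ of $1$ and a relatively compact $S\subset X$, let $\cov(S)$ be the least number of
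sets $Bx$ that cover $S$. Another choice of $B$ changes $\cov$ by a bounded factor. We say that $S$ is
{\it $B$-separated\/} if $y\notin Bx$ for all distinct $x,y\in S$. In this case
$\cov(S)\ge C^{-1}\#S$, because a set $B_0x$ with $B_0B_0^{-1}\subset B$ contains at most one point of
$S$.

If $B$ is symmetric and generates $G$, then we set $\beta_X(R)=\cov(B^Rx_0)$, the exponent being rounded
up to an integer. For $G=\bG(F)$, choose a closed embedding $\bG\subset\mathbf{GL}_n$, and let $\|g\|$
be the larger of the operator norms of $g$ and $g^{-1}$. Set
\[
   G_R=\{g\in G\mid \|g\|\le e^R\} \quad\text{and}\quad \alpha_X(R)=\cov(G_Rx_0).
\]
Every $f\in F[\bG]$ satisfies $|f(g)|\le C\|g\|^C$. Therefore any morphism of varieties $\bG\to\bG'$
maps $G_R$ into $G'_{CR}$. In particular, the choice of embedding is immaterial.

A growth function is {\it polynomial\/} if it is at most $CR^C$, and {\it exponential\/} if it is at
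least $e^{R/C}$ for large $R$. By saying that $X$ has polynomial (or exponential) growth, we refer to
$\beta_X$. More general radial functions on $X$ are allowed in~\cite{be88}. All of them are dominated
by the word length, so $\beta_X$ is polynomial as soon as the growth is polynomial for one of them.

\begin{lm}\label{lm:easy}
\leavevmode
\begin{itemize}
\item[\sf (i)] The set $G_R$ can be covered by $e^{CR}$ sets of the form $Bg$.
\item[\sf (ii)] One has $B^R\subset G_{CR}$. If\/ $\bG$ is reductive and $B$ generates $G$, then also
$G_R\subset B^{CR}$.
\item[\sf (iii)] Let $J'$ be a closed subgroup of $G$ containing $\Gamma$, and $J$ an open subgroup of
$J'$. For subsets of $Jx_0$, the covering numbers with respect to $J$ and $G$ agree up to a bounded
factor.
\end{itemize}
\end{lm}
\begin{proof}
{\sf (i)} If the matrices $g,g'\in G_R$ are at distance at most $C^{-1}e^{-R}$, then $g'g^{-1}\in B$.

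{\sf (ii)} The norm is submultiplicative. In the reductive case, use $G=\Omega A\Omega$.

{\sf (iii)} Take $B$ so small that $B\cap J'\subset J$, and let $B_0B_0^{-1}\subset B$. If $y$ and $by$
belong to $Jx_0$, then $b\in J'$. Hence each non-empty set $B_0x\cap Jx_0$ lies in some $(B\cap J)y$.
The opposite estimate is obvious.
\end{proof}

\subsection{Complexity and rank}
From now on, $\bG=\bN\rtimes\bL$ is connected, with unipotent radical $\bN$ and Levi factor $\bL$. Let
$\bA\subset\bL$ be a maximal split torus, $\bM$ its centraliser in $\bL$, and $\bP=\bU\bM$ a minimal
parabolic subgroup of $\bL$ with unipotent radical $\bU$. The opposite unipotent subgroup is $\bU^-$.

A non-zero $\vp\in F(\bX)$ is a {\it semi-invariant of weight\/} $\chi$ if $\vp(px)=\chi(p)\vp(x)$ for
$p\in\bP$. The weights form a lattice $\Xi$, which embeds into the character group of $\bA$. By
definition,
\[
   c=\dim\bX-\max_{x\in\bX}\dim\bP x \quad\text{and}\quad r=\operatorname{rk}\Xi .
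\]
For a split reductive group, these are the usual complexity and rank. By the Rosenlicht theorem,
$c=\operatorname{trdeg}F(\bX)^{\bP}$. If $c=0$, then $\bO$ denotes the open $\bP$-orbit in $\bX$.

\subsection{The local structure theorem}
We need two results of Knop and Kr\"otz~\cite[Section\,3]{kk}. In both, $\bZ$ is an irreducible affine
variety whose $F$-points are Zariski dense.
\begin{itemize}
\item[(K$_1$)] Let a connected group act on $\bZ$, and suppose that its reductive quotient is
anisotropic modulo the centre. Then every non-zero stable ideal of $F[\bZ]$ contains a semi-invariant.
\item[(K$_2$)] Let a connected reductive group, with minimal parabolic subgroup $\bP=\bU\bM\supset\bA$,
act on $\bZ$. If $\mu$ is the weight of an $\bA\bU$-semi-invariant in $F[\bZ]$, then a positive
multiple of $\mu$ is the weight of a $\bP$-semi-invariant in $F[\bZ]$.
\end{itemize}
The next theorem is the local structure theorem of \cite{kn94,kks,kk}. As we use the precise form of
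the slice, we recall the proof. For $\xi\in\gt g$ and $f\in F[\bG]$, set
$(\xi f)(g)=\frac{d}{dt}f(\exp(t\xi)g)\vert_{t=0}$.

\begin{thm}\label{thm:lst}
Suppose that $c=0$. There are $f\in F[\bG]$ and a parabolic subgroup $\bQ=\bU_Q\rtimes\bL_Q$ of\/ $\bL$,
with $\bP\subset\bQ$ and $\bM\subset\bL_Q$, such that the following holds.
\begin{itemize}
\item[\sf (i)] $f(g)\ne0$ if and only if $gx_0\in\bO$. The set\/ $\bO$ is $\bQ$-stable, and
\[
   \psi:\bO\to\gt l^*, \qquad \langle\psi(gx_0),\xi\rangle=(\xi f)(g)/f(g),
\]
is a well-defined $\bQ$-equivariant morphism.
\item[\sf (ii)] There is an $\bL_Q$-fixed $\lambda\in\gt l^*$ such that $u\mapsto u\lambda$ is an
isomorphism of\/ $\bU_Q$ onto $\psi(\bO)=\lambda+\gt q^\perp$. Hence $\bO\simeq\bU_Q\times\bZ$, where
$\bZ=\psi^{-1}(\lambda)$ is an affine $\bL_Q$-variety.
\item[\sf (iii)] The isotropic simple factors of\/ $\bL_Q$ act trivially on $\bZ$, and $\bM$ acts
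transitively.
\item[\sf (iv)] Let $\bA_0$ be the identity component of the kernel of the $\bA$-action on $\bZ$. There is
a torus $\bT\subset\bA$, central in $\bL_Q$, such that $\bT\times\bA_0\to\bA$ is an isogeny. Restriction
identifies $\Xi$ with a subgroup of finite index in the character group of\/ $\bT$. In particular,
$\dim\bT=r$.
\end{itemize}
\end{thm}
\begin{proof}
1. By Chevalley's theorem, $\bX=\bG[v]\subset\mathbb P(V)$ for a $\bG$-module $V$. Apply (K$_1$) to the
action of $\bP\times\mathbb G_m$ on the affine cone over $\overline\bX$. We get a homogeneous
$\bP$-semi-invariant $\tilde f$ vanishing on $\overline\bX\setminus\bO$. It has no zeros in $\bO$, so
$\bO$ is affine. Set $f(g)=\tilde f(gv)$, and let $\bQ$ be the stabiliser in $\bL$ of the line $Ff$ under
left translations. Then $f(qg)=\chi(q)f(g)$ for a character $\chi$ of $\bQ$. Since $f$ is also
semi-invariant under right translations by $\bH$, part {\sf (i)} follows.

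2. Extend $d\chi\in\gt q^*$ by zero on the opposite nilradical to get $\lambda$. Then
$\psi(\bO)\subset\lambda+\gt q^\perp$. As $f$ is a highest weight vector and $\bQ$ is the full stabiliser
of its line, the stabiliser of $\lambda$ in $\bL$ is $\bL_Q$. The orbit $\bU_Q\lambda$ is thus free,
closed, and of dimension $\dim\gt q^\perp$. This yields {\sf (ii)}.

3. The group $\bP\cap\bL_Q$ is transitive on $\bZ$. Hence its semi-invariants in $F[\bZ]$ are invertible,
and therefore they are semi-invariants of the connected group $\bL_Q$. By (K$_2$), the highest restricted
weight of each simple $\bL_Q$-submodule of $F[\bZ]$ vanishes on $\bA_1=(\bA\cap[\bL_Q,\bL_Q])^o$. Thus
$\bA_1$ acts trivially on $\bZ$, and so do the isotropic simple factors. Together with $\bM$, these
factors generate $\bL_Q$. This proves {\sf (iii)}.

4. Since $\bA_1\subset\bA_0$, a complement $\bT$ can be chosen in the centre of $\bL_Q$. Clearly, $\Xi$ is
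the set of weights of $\bM$-semi-invariants in $F[\bZ]$, and these are trivial on $\bA_0$. The
$\bA$-weights occurring in $F[\bZ]$ generate a group of rank $\dim\bA/\bA_0$. By (K$_2$), each of them
has a positive multiple in $\Xi$.
\end{proof}

The group $\bQ$ is the stabiliser of $\bO$ in $\bL$. It is called the {\it adapted parabolic subgroup\/}
of $\bX$.

\section{Homogeneous spaces of complexity zero}
\label{sect:zero}

\noindent
Our goal here is a polar decomposition that keeps track of norms and does not require $\bG$ to be
reductive. The next lemma says that a bounded translation moves any point away from the zeros of given
functions. It is an analytic counterpart of the use of generic translates in~\cite{lv83}.

\begin{lm}\label{lm:good}
Let $f_1,\dots,f_n\in F[\bG]$ be non-zero. There is $C$ such that, for every $g\in G$, one can find
$b\in B$ with
\[
  |f_i(bg)|\ge C^{-1}\|g\|^{-C} \quad\text{and}\quad |(\xi f_i)(bg)|\le C\|\xi\|\,|f_i(bg)|
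\]
for all $i$ and all $\xi\in\gt g$.
\end{lm}
\begin{proof}
Let $V\subset F[\bG]$ be a finite-dimensional subspace that contains all $f_i$ and is stable under the
right translations $v\mapsto v^g=v(\,\cdot\,g)$. Equip $V$ with the maximum norm in some basis. On the
product of $n$ unit spheres of $V$, the function
\[
   (v_1,\dots,v_n)\mapsto \max_{b\in B}\,\min_i|v_i(b)|
\]
is continuous. It is also positive, since $B$ is Zariski dense in the irreducible variety $\bG$. Hence it
is bounded from below. Thus, for each $g$, there is $b\in B$ such that
$|f_i(bg)|\ge C^{-1}\|f_i^g\|$ for all $i$. Since $V$ is a rational $\bG$-module, we have
$\|f_i\|\le C\|g\|^C\|f_i^g\|$, which gives the first inequality. The second one follows from
$|(\xi f_i)(bg)|=|(\xi f_i^g)(b)|\le C\|\xi\|\,\|f_i^g\|$.
\end{proof}

\begin{prop}\label{prop:polar}
If $c=0$, then there are $z_1,\dots,z_m\in\bZ(F)\cap X$ such that
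\[
    G_R\,x_0\subset\bigcup_{j=1}^m\Omega\,T_{CR}\,z_j \quad\text{for all } R .
\]
Consequently, $\alpha_X(R)\le CR^r$.
\end{prop}
\begin{proof}
Let $\vp_1,\dots,\vp_r\in F(\bX)$ be semi-invariants whose weights $\chi_1,\dots,\chi_r$ form a basis of
$\Xi$. They have neither zeros nor poles in $\bO$. Write their pull-backs to $\bG$ as $f_i'/f_i''$ with
$f_i',f_i''\in F[\bG]$.

Take $g\in G_R$ and apply Lemma~\ref{lm:good} to all $f_i'$, $f_i''$, and to the function $f$ of
Theorem~\ref{thm:lst}. Then the point $x=bgx_0$ has the following properties:
\[
   x\in\bO(F), \qquad \|\psi(x)\|\le C, \qquad e^{-CR}\le|\vp_i(x)|\le e^{CR}.
\]
By Theorem~\ref{thm:lst}{\sf (ii)}, $x=uz$, where $z\in\bZ(F)$ and $u\in U_Q$ is determined by
$u\lambda=\psi(x)$. Hence $u$ lies in a fixed compact set.

The set $\bZ(F)$ is a finite union of orbits $Mz_j$, and $M/TA_0$ is compact. Therefore $z=\omega tz_j$,
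where $t\in T$ and $\omega$ lies in a fixed compact subset of $M$. Only those $z_j$ that belong to $X$ can
occur. Now
\[
    \vp_i(x)=\chi_i(\omega)\chi_i(t)\vp_i(z_j),
\]
so $e^{-CR}\le|\chi_i(t)|\le e^{CR}$ for all $i$. By Theorem~\ref{thm:lst}{\sf (iv)}, this means that
$t\in T_{CR}$. As $gx_0=b^{-1}u\omega\,t\,z_j$, the inclusion is proved. Finally, $T\simeq(F^\times)^r$,
so $T_{CR}$ is covered by $CR^r$ translates of a fixed compact subset of $T$.
\end{proof}

\section{Semi-invariants and separated sets}
\label{sect:sep}

\noindent
Near $1$, we have $G=UMU^-N$. A $\bP$-invariant function is unaffected by the first two factors. We shall
find a region of $X$ in which the other two factors change it by an exponentially small amount. For $U^-$,
this is achieved with the torus $A$. For $N$, we use dilations, as in the theory of nilpotent
groups~\cite{gu73,pa83}. They act on $\bG$, but need not act on $\bX$.

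\subsection{Dilations}
Choose an $\bL$-stable decomposition $\gt n=\bigoplus_{j\ge1}\gt n_j$ such that
$\bigoplus_{i\ge j}\gt n_i$ is the $j$-th term of the lower central series. Define an action of
$\mathbb G_m$ on the variety $\bG$ by
\[
   \textstyle \delta_\esi\bigl(\exp(\sum_j\zeta_j)\,l\bigr)=\exp(\sum_j\esi^{-j}\zeta_j)\,l,
   \qquad \zeta_j\in\gt n_j,\ l\in\bL .
\]
It commutes with left translations by $\bL$. Moreover, there is a polynomial map $p$ such that
\begin{equation}\label{eq:bch}
   \delta_\esi^{-1}\bigl(\exp(\xi)\,\delta_\esi(\exp(\zeta)\,l)\bigr)=
   \exp\bigl(\zeta+\esi\,p(\esi,\xi,\zeta)\bigr)\,l \qquad(\xi,\zeta\in\gt n).
\end{equation}
Indeed, in the Campbell--Hausdorff formula, every term other than $\sum_j\esi^{-j}\zeta_j$ involves
$\xi$. If it also involves $\zeta_{j_1},\dots,\zeta_{j_s}$ and $d=j_1+\dots+j_s$, then it carries the
factor $\esi^{-d}$ and belongs to $\bigoplus_{i>d}\gt n_i$.

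For a non-zero $\vp\in F(\bG)$, write
\[
    \vp(\delta_\esi g)=\esi^k\,\Phi(g,\esi),
\]
where $k\in\mathbb Z$ and the rational function $\Phi$ on $\bG\times\mathbb A^1$ has order zero along
$\esi=0$. We call $\vp^\bullet=\Phi(\,\cdot\,,0)$ the {\it leading term\/} of $\vp$. It satisfies
$\vp^\bullet(\delta_\esi g)=\esi^k\vp^\bullet(g)$.

For $a\in A$, let $\eta(a)$ be the largest modulus of an eigenvalue of $\Ad(a)$ on $\gt u^-$. If
$\gt u^-=0$, then $\eta(a)=0$.

\begin{lm}\label{lm:key}
Let $\vp\in F(\bG)$ satisfy $\vp(pg)=\chi(p)\vp(g)$ for $p\in\bP$. Suppose that $\Phi$ is regular and
non-zero at $(g_0,0)$, where $g_0\in G$. Then there are compact neighbourhoods $B$ of\/ $1$ and $W$ of
$g_0$, and constants $C,d$, with the following property. Let $a\in A$ and $\esi\in F^\times$ be such that
\[
    \eta(a)\le1 \quad\text{and}\quad \theta:=|\esi|\,\|a\|^d\le C^{-1}.
\]
Take $g\in W$, $b\in B$, and set $y=a^{-1}\delta_\esi(g)$. Then $\vp$ is regular at $by$, and
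\begin{itemize}
\item[\sf (i)] $C^{-1}\le|\esi^{-k}\chi(a)\vp(by)|\le C$;
\item[\sf (ii)] if $\chi$ is trivial, then $|\esi^{-k}\vp(by)-\Phi(g,\esi)|\le C(\eta(a)+\theta)$.
\end{itemize}
\end{lm}
\begin{proof}
For small $B$, we have $b=u\,m\exp(\xi^-)\exp(\xi)$, where $u\in U$ and $m\in M$ are close to $1$, and
$\xi^-\in\gt u^-$ and $\xi\in\gt n$ are close to $0$. Then $by=u\,m\,a^{-1}\delta_\esi(g')$, where
\[
    g'=\exp\bigl(\Ad(a)\xi^-\bigr)\cdot\delta_\esi^{-1}\bigl(\exp(\Ad(a)\xi)\,\delta_\esi(g)\bigr).
\]
Here $\|\Ad(a)\xi^-\|\le C\eta(a)\|\xi^-\|$. By \eqref{eq:bch}, the second factor is at distance at most
$C\theta$ from $g$, provided that $d$ is large enough. Hence $g'$ is at distance at most
$C(\eta(a)\|\xi^-\|+\theta)$ from $g$.

If $B$, $W$, and $\theta$ are small, then $(g,\esi)$ and $(g',\esi)$ lie in a fixed neighbourhood of
$(g_0,0)$ on which $\Phi$ is regular, Lipschitz, and bounded away from $0$ and $\infty$. It follows that
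$\vp$ is regular at $\delta_\esi(g')$, and hence at $by$, and that
\[
    \vp(by)=\chi(m)\chi(a)^{-1}\esi^k\,\Phi(g',\esi).
\]
This gives both assertions.
\end{proof}

\subsection{Growth with respect to a norm}

\begin{thm}\label{thm:alpha}
Let $\bG$ be {\bfseries any} connected group, $\bH\subset\bG$ any subgroup, and $X=G/H$.
\begin{itemize}
\item[\sf (i)] If $c=0$, then $C^{-1}R^r\le\alpha_X(R)\le CR^r$.
\item[\sf (ii)] If $c>0$, then $e^{R/C}\le\alpha_X(R)\le e^{CR}$ for all large $R$.
\end{itemize}
\end{thm}
\begin{proof}
The upper bounds are given by Proposition~\ref{prop:polar} and Lemma~\ref{lm:easy}. Below, functions on
$\bX$ are regarded as right $\bH$-invariant functions on $\bG$.

{\sf (i)} Let $\vp_i$ and $\chi_i$ be as in the proof of Proposition~\ref{prop:polar}. We can apply
Lemma~\ref{lm:key} to all $\vp_i$ with the same $g_0$, $B$, and constants. The dominant cocharacters of
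$\bA$ span the space of all cocharacters. Hence there are $a_1,\dots,a_r\in A$ such that
$\eta(a_j)\le1$ and the matrix $(\log|\chi_i(a_j)|)$ is invertible. Fix a large integer $s$, and consider
the $n^r$ elements
\[
    a=a_1^{sn_1}\cdots a_r^{sn_r}, \qquad 1\le n_j\le n .
\]
There is one $\esi$, with $|\esi|\ge e^{-Cn}$, such that the lemma applies to all of them. The points
$x_a=a^{-1}\delta_\esi(g_0)x_0$ belong to $G_{Cn}x_0$. If $x_{a'}\in Bx_a$, then
Lemma~\ref{lm:key}{\sf (i)} bounds all ratios $|\chi_i(a)/\chi_i(a')|^{\pm1}$ by a constant independent of
$s$ and $n$. For large $s$, this forces $a=a'$. Thus $\alpha_X(Cn)\ge C^{-1}n^r$.

{\sf (ii)} There is a non-constant $\vp\in F(\bX)^{\bP}$. We may assume that $\vp^\bullet$ is
non-constant, too. Indeed, if $\vp^\bullet$ is a constant, then $k=0$. The function $\vp-\vp^\bullet$ is
then a non-zero invariant with $k>0$, and its leading term cannot be constant.

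Choose $g_0\in G$ such that $\Phi$ is regular and non-zero at $(g_0,0)$ and $d\vp^\bullet(g_0)\ne0$. Let
$B,W,d$ be as in Lemma~\ref{lm:key}, and let $C_0$ be the constant in its part {\sf (ii)}. By the implicit
function theorem, there is a disc $\Delta\subset F$ such that $\Delta\subset\Phi(W,\esi)$ for all small
$\esi$. Take $a_1\in A$ and $\esi_1\in F^\times$ with $\eta(a_1)\le e^{-1}$ and
$|\esi_1|\,\|a_1\|^d\le e^{-1}$. For large $n$, set $a=a_1^n$ and $\esi=\esi_1^n$. Then
$\eta(a)+\theta\le2e^{-n}$.

The disc $\Delta$ contains $e^{n/C}$ points at mutual distances greater than $2C_0e^{-n}$. Write them as
$\Phi(g_i,\esi)$ with $g_i\in W$, and set $y_i=a^{-1}\delta_\esi(g_i)\in G_{Cn}$. Suppose that
$by_ix_0=y_jx_0$ for some $b\in B$. Then $\vp(by_i)=\vp(y_j)=\esi^k\Phi(g_j,\esi)$, and
Lemma~\ref{lm:key}{\sf (ii)} yields
\[
    |\Phi(g_j,\esi)-\Phi(g_i,\esi)|\le2C_0e^{-n}.
\]
Hence $i=j$. Thus the points $y_ix_0$ are $B$-separated, and $\alpha_X(Cn)\ge C^{-1}e^{n/C}$.
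\end{proof}

In view of Lemma~\ref{lm:easy}{\sf (ii)}, we obtain

\begin{cl}\label{cl:red}
If\/ $\bG$ is reductive, then $G/H$ has polynomial growth if and only if a minimal parabolic subgroup has
an open orbit in it. In this case $\beta_X(R)\asymp R^r$. Otherwise, the growth is exponential.
\end{cl}

The non-reductive case is useful even if one is interested only in reductive groups. Let $F$ be
non-archimedean, with uniformiser $\varpi$. The numbers of orbits of linear groups modulo $\varpi^n$ are
studied, e.g., in~\cite{ro18}.

\begin{cl}\label{cl:orbits}
Let $\bH\subset\mathbf{GL}(V)$ be connected, and let $K\subset H$ be a compact open subgroup preserving a
lattice $\Lambda\subset V$. If a minimal parabolic subgroup of a Levi factor of\/ $\bH$ has an open orbit in
$V$, then the number of $K$-orbits in $\Lambda/\varpi^n\Lambda$ is $\asymp n^r$, where $r$ is the rank of
$V$. Otherwise, this number grows exponentially with $n$.
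\end{cl}
\begin{proof}
Apply Theorem~\ref{thm:alpha} to $\bG=V\rtimes\bH$, $X=V$, and $B=\Lambda\rtimes K$. For the norm defined
by the lattice, the sets $G_Rx_0$ are the lattices $\varpi^{-n}\Lambda$ with $n\asymp R$. The $B$-orbits in
$\varpi^{-n}\Lambda$ correspond to the $K$-orbits in
$\varpi^{-n}\Lambda/\Lambda\simeq\Lambda/\varpi^n\Lambda$.
\end{proof}

\section{Growth with respect to the word length}
\label{sect:word}

\noindent
In this section, $G$ is generated by a compact symmetric neighbourhood $B$. Such a $B$ always exists if $F$
is archimedean. The functions $\alpha_X$ and $\beta_X$ may differ substantially. For $X=G=\BR$, the first is
exponential and the second is linear. We begin with a subgroup on which the two notions of radius agree. It
is a variant of the exponential radical of Guivarc'h~\cite{gu80} and Osin~\cite{os02}.

Let $\bE$ be the smallest normal subgroup of $\bG$ containing $\bA$. Since maximal split tori are conjugate,
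$\bE$ contains all split tori. Let $\pi:\bG\to\bG'=\bG/\bE$ be the projection. The group $\bG'$ has no
non-trivial split tori. Therefore, for any connected subgroup of $\bG'$, the $F$-points of a Levi factor
form a compact group.

\begin{lm}\label{lm:E}
One has $E_R\subset B^{CR}$.
\end{lm}
\begin{proof}
1. Let $\bL_s$ be the smallest normal subgroup of $\bL$ containing $\bA$. Let $\Sigma$ be the set of vectors
$\Ad(g)\zeta$, where $g\in G$ and $\zeta\in\gt n$ is an $\bA$-eigenvector of non-zero weight. Then $\Sigma$
spans the Lie algebra of a normal subgroup $\bN_s\subset\bN$ of $\bG$. Clearly, $\bN_s\bL_s\subset\bE$. The
torus $\bA$ acts trivially on $\bN/\bN_s$, and hence so does $\bL_s$. Therefore $\bN_s\bL_s$ is normal, i.e.,
$\bE=\bN_s\rtimes\bL_s$. By Lemma~\ref{lm:easy}{\sf (ii)}, it remains to handle $N_s$.

2. If $\zeta$ is an eigenvector of non-zero weight and $t\in F$, then $\exp(t\zeta)=a\exp(t'\zeta)a^{-1}$,
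where $|t'|\le1$, $a\in A$, and $\|a\|\le(2+|t|)^C$. Hence, for each $\zeta\in\Sigma$, the word length of
$\exp(t\zeta)$ is $O(\log(2+|t|))$.

3. Let $\zeta_1,\dots,\zeta_p\in\Sigma$ span $\gt n_s$, and let $N^{(j)}$ be the lower central series of
$N_s$. The vector space $N^{(j)}/N^{(j+1)}$ is spanned by the brackets
$[\zeta_{i_1},[\dots,\zeta_{i_j}]]$. The multiple of such a bracket by $t$ is represented by the iterated
group commutator of $\exp(t\zeta_{i_1}),\exp\zeta_{i_2},\dots,\exp\zeta_{i_j}$. Thus an element of $N^{(j)}$
of norm at most $e^R$ is a product of boundedly many such commutators, with $|t|\le e^{CR}$, and of an
element of $N^{(j+1)}$ of norm at most $e^{CR}$. Descending induction on $j$ completes the proof.
\end{proof}

Set $\bJ=\bE\bH^o$, $\bY=\bJ x_0=\bE x_0$, and $Y=Jx_0$.

\begin{lm}\label{lm:balls}
{\sf (i)} \ $B^R\subset G_{C\log(R+1)}\,E_{CR}$; \qquad {\sf (ii)} \ $J_R\,x_0\subset B^{CR}x_0$.
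\end{lm}
\begin{proof}
Since $G/E$ is an open subgroup of $G'$, the preimage in $G$ of a compact subset of $G'$ is contained in a
set of the form $\Omega E$. Note also that a surjective homomorphism of unipotent groups has a section that
is a morphism of varieties. It comes from a linear section for the Lie algebras.

{\sf (i)} We have $G'=\pi(N)\rtimes K'$ with $K'$ compact. Then $\pi(B)\subset VK'$, where $V\subset\pi(N)$ is
compact and normalised by $K'$. Hence $\pi(B^R)\subset V^RK'$. A product of $R$ bounded unitriangular matrices
has norm at most $CR^C$. Therefore, for $g\in B^R$, there is $\nu\in N$ such that $\|\nu\|\le CR^C$ and
$\pi(\nu^{-1}g)\in K'$. Thus $g=\nu\omega g_1$ with $\omega\in\Omega$ and $g_1\in E$. Here
$\|g_1\|\le e^{CR}$, since $\|g\|\le e^{CR}$.

{\sf (ii)} Let $\bN_H$ be the unipotent radical of $\bH$. The unipotent radical of $\pi(\bJ)=\pi(\bH^o)$ is
$\pi(\bN_H)$. Hence, for $g\in J_R$, there is $h\in N_H$ such that $\|h\|\le e^{CR}$ and $\pi(gh^{-1})$ lies in
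a fixed compact group. Then $gh^{-1}\in\Omega E_{CR}$ and $gx_0=gh^{-1}x_0$. Now Lemma~\ref{lm:E} applies.
\end{proof}

\begin{thm}\label{thm:beta}
Let $\bG$ be a connected group such that $G$ is compactly generated, and let $\bH\subset\bG$ be any subgroup.
Then $G/H$ has polynomial growth if and only if a minimal parabolic subgroup of a Levi factor of\/ $\bJ$ has
an open orbit in $\bY$, i.e., $c_\bJ(\bY)=0$. Otherwise, the growth is exponential.
\end{thm}
\begin{proof}
Cover $J_{CR}x_0$ by $\alpha_Y(CR)$ sets $(B\cap J)y_i$. By Lemma~\ref{lm:balls}{\sf (i)}, $B^Rx_0$ is contained
in the union of the sets $G_{C\log(R+1)}\,y_i$. By Lemma~\ref{lm:easy}{\sf (i)}, each of these is covered by
$CR^C$ unit balls. Hence
\[
    \beta_X(R)\le CR^C\alpha_Y(CR).
\]
On the other hand, $J$ is open in $J'=(\bE\bH)(F)$, and $H\subset J'$. Lemma~\ref{lm:easy}{\sf (iii)} and
Lemma~\ref{lm:balls}{\sf (ii)} show that
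\[
    \alpha_Y(R)\le C\beta_X(CR).
\]
It remains to apply Theorem~\ref{thm:alpha} to the homogeneous space $Y$ of $J$.
\end{proof}

\begin{ex}
If $\bH=\{1\}$, then $\bY=\bJ=\bE$. The condition $c_\bJ(\bY)=0$ means that $\bE$ is reductive and has no
isotropic simple factors. This happens if and only if $\bA$ is central in $\bG$. For $F=\BR$, we recover the
Guivarc'h--Jenkins criterion for algebraic groups.
\end{ex}

\begin{ex}
Let $F=\BR$, $\bG=V\rtimes\bL$, and $X=V$. Then $\bY$ is the $\bL$-stable complement to $V^{\bL_s}$ in $V$. For
the group of Euclidean motions, $\bY$ is a point. For the Poincar\'e group, $\bY=V$ and the quadratic form is a
non-constant invariant. Thus Minkowski space is a symmetric space of exponential growth. If homotheties are
added to the group, then $c=0$ and the growth becomes quadratic.
\end{ex}

\section{On closed subgroups of real reductive groups}
\label{sect:closed}

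\noindent
In this section, $F=\BR$, $\bG=\bL$ is reductive, and $\Gamma\subset G$ is a closed subgroup. Let $\bH$ be the
Zariski closure of $\Gamma$ and $\bN_H$ the unipotent radical of $\bH$. As before, $x_0$ is the base point of
$\bX=\bG/\bH$. Let $S$ be the identity component of the Lie group $\Gamma$. The normaliser of $\gt s$ is
algebraic, hence $S$ is normal in $H$. Therefore $S$ acts trivially on $H/\Gamma$, and $H/\Gamma$ is the quotient
of the Lie group $H/S$ by the discrete subgroup $\Gamma/S$.

\begin{thm}\label{thm:closed}
The space $G/\Gamma$ has polynomial growth if and only if
\begin{itemize}
\item[\sf (i)] $c_\bG(\bX)=0$;
\item[\sf (ii)] $S$ has an open orbit in $G/Q$, where $\bQ$ is the adapted parabolic subgroup of\/ $\bX$;
\item[\sf (iii)] the image of $N_H$ in $H/\Gamma$ is relatively compact;
\item[\sf (iv)] the homogeneous space $H/\Gamma$ of $H$ has polynomial growth.
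\end{itemize}
If {\sf (i)} and {\sf (ii)} hold, then $\gt h/\gt s$ is reductive. If one of {\sf (i)--(iii)} fails, then the growth
of $G/\Gamma$ is exponential.
\end{thm}
\begin{proof}
1. Since $G/\Gamma$ maps equivariantly onto $G/H$, Corollary~\ref{cl:red} shows that the growth is exponential
unless {\sf (i)} holds. Assume {\sf (i)}, and use the notation of Theorem~\ref{thm:lst}.

Condition {\sf (ii)} says that $\gt q+\Ad(g)\gt s=\gt g$ for some $g$. This condition on $g\in\bG$ is Zariski open and
depends only on the double coset $\bQ g\bH$. Hence it holds for some $g$ if and only if it holds whenever
$gx_0\in\bO$.

Replacing $\Gamma$ with a conjugate, we may assume that $x_0\in\bZ$. Then $\gt q+\gt h=\gt g$, and $D=Q\cap H$ is the
stabiliser of $x_0$ in $L_Q$. Since $\bZ$ is an affine $\bL_Q$-orbit, $D$ is reductive. As $\gt s\subset\gt h$,
condition {\sf (ii)} is equivalent to $\gt d+\gt s=\gt h$. In particular, it implies that $\gt h/\gt s$ is reductive.

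2. Suppose that {\sf (ii)} fails, and take $\xi\in\gt h\setminus(\gt d+\gt s)$. Let $U_Q^-$ be opposite to $U_Q$. Choose
$a_1\in A$, central in $L_Q$, whose eigenvalues on $\gt u_Q^-$ have modulus at most $e^{-1}$. For large $n$ and
$|\tau|\le\tau_0$, where $\tau_0$ is small, set
\[
    a=a_1^n, \qquad y_\tau=a^{-1}\exp(\tau\xi)\Gamma\in G_{Cn}\Gamma/\Gamma .
\]
Assume that $by_\tau=y_\sigma$, where $b$ lies in a small neighbourhood $B$ of $1$. Write $b=u\,l\,u^-$, where
$u\in U_Q$, $l\in L_Q$, and $u^-\in U_Q^-$ are close to $1$. Since $\gt q+\gt h=\gt g$, we have $au^-a^{-1}=qh$, where
$q\in Q$ and $h\in H$ are at distance $O(e^{-n})$ from $1$. Then
\[
    w\,h\exp(\tau\xi)=\exp(\sigma\xi)\,\gamma, \qquad\text{where } w=(aua^{-1})\,l\,q \text{ and } \gamma\in\Gamma .
\]
It follows that $w\in Q\cap H=D\subset L_Q$. Hence $w$ equals its own image under the projection $Q\to L_Q$, which is
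the image of $lq$. Thus $w$ is close to $1$. Then $\gamma$ is close to $1$ as well, so $\gamma\in S$. We conclude that
$h\exp(\tau\xi)=w^{-1}\exp(\sigma\xi)$ in $H/S$.

Because $\xi\notin\gt d+\gt s$, there is a smooth function near $1\in H/S$ that takes the value $t$ at
$\exp(\zeta)\exp(t\xi)$ for all small $\zeta\in\gt d$ and $t\in\BR$. Applying it to the last equality, we get
$|\sigma-\tau|\le Ce^{-n}$. Therefore $C^{-1}e^n$ of the points $y_\tau$ form a $B$-separated set, and the growth is
exponential.

3. Suppose that {\sf (ii)} holds and {\sf (iii)} fails. Let $H^+$ be the identity component of the Lie group $H$. Set
\[
    \cH=H^+/S \quad\text{and}\quad \Lambda=(\Gamma\cap H^+)/S .
\]
Then $\cH/\Lambda$ is a connected component of $H/\Gamma$. The image of $\gt n_H$ is a nilpotent ideal of the reductive
Lie algebra $\gt h/\gt s$, so the image of $N_H$ in $\cH$ is central. Hence $N_H$ maps homomorphically into the locally
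compact group $\mathcal N_\cH(\Lambda)/\Lambda$, which is closed in $\cH/\Lambda$. The image is commutative and not
relatively compact. Therefore the same is true for the image of some one-parameter subgroup $v(t)$ of $N_H$. By Weil's
lemma on one-parameter subgroups of locally compact groups, the map $t\mapsto v(t)\Lambda$ is proper.

Let $B'$ be a compact neighbourhood of $1\in\cH$. If $v(t)\Lambda\in B'v(t')\Lambda$, then
$v(t-t')\Lambda\in B'\Lambda$, because $v(t')$ is central. Hence $|t-t'|\le C$. As $\|v(t)\|\le(2+|t|)^C$, the set
$H_{CR}\Gamma/\Gamma$ contains $C^{-1}e^R$ separated points. By Lemma~\ref{lm:easy}{\sf (ii),(iii)}, the growth of
$G/\Gamma$ is exponential.

4. The necessity of {\sf (iv)} follows from Lemma~\ref{lm:easy}{\sf (iii)}.

5. Assume {\sf (i)--(iv)}. Any $h\in H_R$ can be written as $h=l\nu$, where $\nu\in N_H$ and $l$ is an element of a Levi
factor of $H$ with $\|l\|\le e^{CR}$. The word length of $l$ in $H$ is at most $CR$. By {\sf (iii)}, $\nu\Gamma$ stays in a
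compact set. Thus {\sf (iv)} implies that $H_R\Gamma/\Gamma$ is covered by $CR^C$ unit balls of $H/\Gamma$.

Write the points of Proposition~\ref{prop:polar} as $z_j=g_jx_0$ with $g_j\in G$. If $g\in G_R$, then
$g=\omega tg_jh$, where $\omega\in\Omega$, $t\in T_{CR}$, and $h\in H$. Here necessarily $h\in H_{CR}$. That is,
\[
    G_R\subset\bigcup_j\Omega\,T_{CR}\,g_j\,H_{CR}.
\]
Set $D_j=g_j^{-1}Qg_j\cap H$. Since $z_j\in\bZ$, Step~1 shows that $g_jD_jg_j^{-1}\subset L_Q$ and $\gt d_j+\gt s=\gt h$.
Let $B_j$ be a compact neighbourhood of $1$ in $D_j$. Then $B_jS$ is a neighbourhood of $1$ in $H$, and $S$ acts
trivially on $H/\Gamma$. Hence $H_{CR}\Gamma/\Gamma$ is covered by $CR^C$ sets $B_jy_i$. Since $T$ is central in $L_Q$,
\[
    t\,g_jB_j\,y_i=(g_jB_jg_j^{-1})\,t\,g_jy_i \qquad(t\in T).
\]
Thus $G_R\Gamma/\Gamma$ is covered by $CR^C$ sets of the form $\Omega\,T_{CR}\,g_jy_i$. Each of them has covering number
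at most $CR^r$.
\end{proof}

In two important cases, condition {\sf (iv)} can be made explicit. We keep the notation $\cH$ and $\Lambda$. Since $H^+$
has finite index in $H$, {\sf (iv)} means that $\cH/\Lambda$ has polynomial growth.

\begin{cl}\label{cl:conn}
Suppose that $\Gamma$ has finitely many connected components. Then $G/\Gamma$ has polynomial growth if and only if
$\Gamma$ has an open orbit in $G/P$ and the image of $N_H$ in $H/\Gamma$ is relatively compact. Otherwise, the growth is
exponential.
\end{cl}
\begin{proof}
Here $\gt h$ is the algebraic hull of $\gt s$, so $[\gt h,\gt h]\subset\gt s$ by Chevalley's theorem. Hence $\cH$ is
commutative and {\sf (iv)} holds. An open orbit in $G/P$ clearly gives {\sf (i)} and {\sf (ii)}. Conversely, assume
{\sf (i)}, {\sf (ii)}, and $x_0\in\bZ$. By Theorem~\ref{thm:lst}{\sf (iii)}, the non-compact simple ideals of $\gt l_Q$ lie in
$\gt h$, and hence in $[\gt h,\gt h]\subset\gt s$. Together with $\gt p$, they span $\gt q$. Thus
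$\gt p+\gt s=\gt q+\gt s=\gt g$.
\end{proof}

\begin{ex}
For a non-algebraic subgroup, an open orbit in $G/P$ is not enough. Take $G=\BR^\times\times SL_2(\BR)$ and
$\Gamma=\{(e^t,u(t))\mid t\in\BR\}$, where $u(t)$ is a non-trivial unipotent one-parameter subgroup. Then $\Gamma$ has an
open orbit in $G/P=\mathbb P^1(\BR)$. But $H=\BR^\times\times u(\BR)$ and $N_H$ maps onto a component of
$H/\Gamma\simeq\BR^\times$. Hence the growth is exponential.
\end{ex}

\begin{cl}\label{cl:T}
Suppose that {\sf (i)--(iii)} hold and that $\gt h/\gt s$ has no simple ideals $\gt{so}(n,1)$ or $\gt{su}(n,1)$. Let
$\bar\cH$ be the adjoint group of the sum of the non-compact simple ideals of\/ $\gt h/\gt s$. Then $G/\Gamma$ has
polynomial growth if and only if the image $\bar\Lambda$ of $\Lambda$ is a lattice in $\bar\cH$.
\end{cl}
\begin{proof}
The commutator subgroup of $\cH$ is a quotient of a connected linear semisimple group, so its centre is finite. Hence
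there is a surjective homomorphism $\cH\to\bar\cH\times\BR^k$ with compact kernel, and we may assume that
$\cH=\bar\cH\times\BR^k$. By Auslander's theorem~\cite[Theorem\,8.24]{ra72}, the closure of $\bar\Lambda$ has a solvable Lie
algebra. This algebra is an ideal, because $\bar\Lambda$ is Zariski dense. Thus $\bar\Lambda$ is discrete. By assumption,
$\bar\cH$ has property~(T).

If {\sf (iv)} holds, then we argue as in~\cite{st92}. The volumes $v_R$ of the balls in $\bar\cH/\bar\Lambda$ are polynomially
bounded, so $v_{R+1}/v_R\to1$ along a subsequence. The normalised characteristic functions of these balls are almost
invariant in $L^2(\bar\cH/\bar\Lambda)$. By property (T), there is a non-zero invariant vector, i.e., $\bar\Lambda$ is a
lattice.

Conversely, let $\bar\Lambda$ be a lattice. Then it is arithmetic, and $\bar\cH/\bar\Lambda$ has polynomial growth by
reduction theory~\cite{be88,le04}. Let $V\subset\BR^k$ be the span of $\Lambda\cap\BR^k$. The projection
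$\Lambda\to\BR^k/V$ factors through $\bar\Lambda$, which has finite abelianisation. Hence $\Lambda\subset\bar\cH\times V$. It
follows that $\cH/\Lambda$ maps onto $(\bar\cH/\bar\Lambda)\times(\BR^k/V)$, the fibres being orbits of the compact torus
$V/(\Lambda\cap V)$. Thus {\sf (iv)} holds.
\end{proof}

\begin{rmk}
The restriction on simple ideals cannot be dropped. Every Galois covering of a closed hyperbolic surface with a nilpotent
Galois group yields a discrete subgroup of $PSL_2(\BR)$ whose quotient has polynomial growth. For such factors,
Theorem~\ref{thm:closed} reduces the problem to discrete subgroups, but does not list them.
\end{rmk}

\end{document}
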